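\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\Large Global stability of Riemann solutions of arbitrary strength to a parabolic-hyperbolic system arising from chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small\textbf{Abstract:}
We study large solutions of a parabolic-hyperbolic chemotaxis system with arbitrary end states of positive density. Every $H^1$ perturbation with positive density generates a global solution, and this solution converges in the variable $x/t$ to the Riemann solution of the inviscid system. The convergence holds in time average for all such data, and without averaging for integrable perturbations. All wave patterns are covered, including a shock together with a rarefaction wave, and two rarefaction waves separated by vacuum. When the pattern consists of two shocks, exponentially localized perturbations converge in $H^1$ to the superposition of two traveling waves. The same holds for a single shock under the zero-mass condition. Neither the waves nor the perturbations are assumed to be small. The proofs rest on a family of exponential functions of the anti-derivatives which are dissipated by every solution.

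\textbf{Key words}: Chemotaxis; parabolic-hyperbolic system; Riemann problem; viscous shock wave; large perturbation; global stability.

\textbf{AMS(2020) Subject Classification}: 35B35, 35B40, 35L65, 35Q92, 92C17
\end{quote}

\section{Introduction}

This paper describes the behavior as $t\to\infty$ of arbitrarily large solutions $U=(n,q)$ of
\begin{equation}\label{sys}
\begin{cases}
n_t-(nq)_x=n_{xx},& x\in\R,\ t>0,\\
q_t-n_x=0,& x\in\R,\ t>0,
\end{cases}
\end{equation}
with
\begin{equation}\label{data}
U(x,0)=U_0(x)=(n_0,q_0)(x)\to U_\pm=(n_\pm,q_\pm)\quad\text{as }x\to\pm\infty,\qquad n_\pm>0.
\end{equation}
Up to scaling, \eqref{sys} is obtained by the substitution $q=-(\ln c)_x$ from the model
\[
n_t=n_{xx}-(n(\ln c)_x)_x,\qquad c_t=-nc,
\]
in which cells of density $n$ follow and consume a non-diffusing signal $c$; see \cite{LS,LSN}.

For equal end states, large solutions exist globally \cite{GXZZ} and tend to the constant state \cite{LPZ}. For distinct end states one expects them to approach the solution $U^r(x/t)$ of the Riemann problem
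\begin{equation}\label{riemann}
n_t-(nq)_x=0,\qquad q_t-n_x=0,\qquad U(x,0)=U_\pm\quad\text{for }\pm x>0,
\end{equation}
whose characteristic speeds are $\lambda_{1,2}=\frac12(-q\mp\sqrt{q^2+4n})$. This problem is solved in \cite{Ra,WH,LM}. Its solution consists of a $1$-wave and a $2$-wave, each a shock or a rarefaction wave. Two rarefaction waves may be separated by vacuum.

The known stability results for these waves involve a smallness condition. Li and Wang \cite{LW} proved that traveling waves of any strength are stable under small zero-mass perturbations. This was extended to a vacuum end state in \cite{JLW} and to two traveling waves in \cite{LWZ}. Peng and Wang \cite{PW} allowed discontinuous data with large oscillations but small energy. Choi, Kang, Kwon and Vasseur \cite{CKKV} obtained a contraction estimate for large perturbations of weak shocks. Even global existence is delicate when $n_-\ne n_+$; it was deduced from that estimate in \cite{CKV}, again for weak shocks. Recently Liu and Li \cite{LL} proved that one or two strong rarefaction waves are stable under small perturbations of sufficiently spread-out profiles. They also raised the question whether a rarefaction wave combined with a shock can occur as the large time behavior of \eqref{sys}. For the compressible Navier-Stokes equations, weak composite waves of this kind are stable under small perturbations \cite{KVW}, and weak shocks are stable under large ones \cite{ZZ}.

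Our purpose is to show that the Riemann solution attracts large solutions for every pair of end states in \eqref{data}. Fix a smooth function $U_*=(n_*,q_*)$ with $n_*>0$ and $U_*(x)=U_\pm$ for $\pm x\ge1$. The relative entropy is
\[
\eta(U|V)=n\ln\frac n{n_V}-n+n_V+\frac12(q-q_V)^2,\qquad V=(n_V,q_V).
\]
Our first result applies to all wave patterns.

\begin{theorem}\label{thm1}
Let $n_\pm>0$, $q_\pm\in\R$, $n_0>0$ and $U_0-U_*\in H^1(\R)$. Then \eqref{sys}-\eqref{data} has a unique global solution with
\begin{equation}\label{class}
U-U_*\in C([0,\infty);H^1),\qquad n_{xx}\in L^2_{\rm loc}([0,\infty);L^2),\qquad n>0.
\end{equation}
For every $M>0$ it has the following properties.
\begin{enumerate}
\item[(1).] In all cases,
\begin{equation}\label{conv1}
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{-M}^M|U(yt,t)-U^r(y)|\,dy\,dt=0.
\end{equation}
\item[(2).] If $U_0-U_*\in L^1(\R)$, or if $U^r$ contains vacuum, then
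\begin{equation}\label{conv2}
\lim_{t\to\infty}\int_{-M}^M|U(yt,t)-U^r(y)|\,dy=0.
\end{equation}
\item[(3).] If $U_0-U_*\in L^1(\R)$ and $U^r$ contains no vacuum, then
\begin{equation}\label{conv3}
\int_{-M}^M\eta\big(U(yt,t)\,|\,U^r(y)\big)\,dy\le Ct^{-1/25}\qquad\text{for }t\ge1.
\end{equation}
\end{enumerate}
\end{theorem}

We next resolve the shock layers. Suppose that $U^r$ consists of a $1$-shock of speed $\sigma_1<0$ from $U_-$ to $\bar U=(\bar n,\bar q)$ and a $2$-shock of speed $\sigma_2>0$ from $\bar U$ to $U_+$. Put $\delta_1=\bar q-q_->0$ and $\delta_2=q_+-\bar q>0$. The traveling waves with shifts $x_1,x_2$ are
\begin{equation}\label{waves}
\begin{gathered}
U_k=(N_k,Q_k)=\bar U+(-\sigma_k,1)(\ln w_k)_x,\qquad k=1,2,\\
w_1=1+e^{-\delta_1(x-\sigma_1t-x_1)},\qquad w_2=1+e^{\delta_2(x-\sigma_2t-x_2)}.
\end{gathered}
\end{equation}
For a single $2$-shock we set $\bar U=U_-$ and $w_1\equiv1$, so that $U_1\equiv\bar U$. A single $1$-shock is symmetric.

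\begin{theorem}\label{thm2}
In addition to the hypotheses of Theorem \ref{thm1}, assume one of the following.
\begin{enumerate}
\item[(1).] $U^r$ consists of two shocks and
\[
\int_{-\infty}^0e^{\delta_1|x|}|U_0-U_-|^2dx+\int_0^\infty e^{\delta_2x}|U_0-U_+|^2dx<\infty.
\]
In this case let $x_1,x_2$ be the unique shifts with $\int_\R\big(U_0-(U_1+U_2-\bar U)(\cdot,0)\big)dx=0$.
\item[(2).] $U^r$ is a single $2$-shock, $\int_0^\infty e^{\delta_2x}|U_0-U_+|^2dx<\infty$, and for some shift $x_2$ the function $x\mapsto\int_x^\infty(U_0(z)-U_2(z,0))\,dz$ belongs to $L^2(\R)$.
\end{enumerate}
Then
\begin{equation}\label{conv4}
\lim_{t\to\infty}\big\|(U-U_1-U_2+\bar U)(\cdot,t)\big\|_{H^1(\R)}=0.
\end{equation}
In particular, the convergence is uniform in $x$.
\end{theorem}

\begin{remark}
No quantity is assumed to be small in either theorem. The limit \eqref{conv1} is asymptotic stability in the sense of Chen and Frid \cite{CF}. It also gives an inviscid limit: $U(x/\varepsilon,t/\varepsilon)$ solves \eqref{sys} with diffusion $\varepsilon n_{xx}$ and tends to $U^r$ in $L^1_{\rm loc}$ as $\varepsilon\to0$.
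\end{remark}

\begin{remark}
Theorem \ref{thm1} answers the question of \cite{LL} on shock-rarefaction patterns at the scale $x/t$. We do not prove uniform convergence to a viscous profile for these patterns, nor for a single shock with nonzero excess mass. The exponent in \eqref{conv3} is not meant to be sharp.
\end{remark}

The key observation concerns the anti-derivatives $u$ of $q$ and $m$ of $n$. For all $\alpha\ne0$ and $\beta\in\R$,
\begin{equation}\label{key}
G=e^{u-m/\alpha+(2\beta-\alpha)x-\beta^2t}\qquad\text{satisfies}\qquad G_t+\Big(\frac n\alpha G\Big)_x=-\Big(\frac n\alpha-\beta\Big)^2G.
\end{equation}
Exponentiating an anti-derivative is the device of Hopf \cite{Ho} for the Burgers equation. It does not linearize \eqref{sys}, but it yields a one-sided maximum principle for each characteristic family. Since $n>0$, each family carries information in one direction only. We transport the resulting upper bounds across shocks and fans, and the conservation law $u_t=m_x$ turns them into two-sided bounds. For Theorem \ref{thm2} we replace $e^{-m/\alpha}$ by the solution of a telegraph equation. This produces an exact nonlinear Lyapunov functional. Its quadratic part is the anti-derivative energy of \cite{LW} with an exponential weight, as in \cite{JLW}.

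Section \ref{s2} contains the wave curves, the global existence and the maximum principle. Theorem \ref{thm1} is proved in Section \ref{s3} and Theorem \ref{thm2} in Section \ref{s4}.

\section{Riemann solutions and potentials}\label{s2}

From now on $C$ and $c$ are positive constants which may depend on the end states, on $U_0$ and on $M$, but not on $t$ or $T$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\R)$ and $H^1(\R)$.

\subsection{Wave curves}

For a state with $n>0$ put $a=-\lambda_1>0$ and $b=\lambda_2>0$, so that
\[
n=ab,\qquad q=a-b.
\]
Both $a$ and $b$ increase with $n$, while $a$ increases and $b$ decreases with $q$. Subscripts indicate the state, as in $a_V$ and $a_\pm$. The \emph{reflection} $(x,n,q)\mapsto(-x,n,-q)$ preserves \eqref{sys}. It exchanges the two families, and it exchanges $a$ and $b$.

An admissible shock of speed $\sigma$ from $(n_l,q_l)$ to $(n_r,q_r)$ satisfies
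\begin{equation}\label{RH}
\delta:=q_r-q_l>0,\qquad n_r-n_l=-\sigma\delta,\qquad n_rq_r-n_lq_l=\sigma^2\delta.
\end{equation}
Hence $\sigma^2+q_l\sigma=n_r$ and $\sigma^2+q_r\sigma=n_l$. For a $2$-shock we have $\sigma>0$, and therefore $b_r<\sigma<b_l$.

The states reached from $U_-$ by a $1$-wave form a graph $q=\Gamma_-(n)$, $n>0$. On the shock branch $n\ge n_-$,
\[
\Gamma_-(n)=q_-+b(n,q_-)-n_-/a(n,q_-).
\]
The rarefaction branch $n\le n_-$ is the integral curve $dn=a\,dq$. Along it $dn/da=(a+b)/2$ and $\sqrt a\,(3b-a)$ is constant. Thus $\Gamma_-$ increases to $+\infty$. The limit $q_1=\Gamma_-(0+)$ is $-\infty$ if $3b_->a_-$ and is nonnegative otherwise. By reflection, the states joined to $U_+$ by a $2$-wave form a graph $q=\Gamma_+(n)$ which decreases to $-\infty$, with shocks for $n\ge n_+$. The limit $q_2=\Gamma_+(0+)$ is $+\infty$ or nonpositive.

If $q_1<q_2$, the graphs meet at a unique state $\bar U$ with $\bar n>0$, which is the intermediate state of $U^r$. Otherwise $q_1\ge0\ge q_2$, and we say that $U^r$ contains vacuum. It then consists of two rarefaction waves reaching $n=0$ at $x/t=-q_1$ and $x/t=-q_2$. Between them it equals $(0,q_1)$ for $x<0$ and $(0,q_2)$ for $x>0$.

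\subsection{The exponential identity}

The \emph{potentials} $u,m,p$ of a solution are the functions which vanish at $(0,0)$ and satisfy
\[
u_x=q,\qquad u_t=m_x=n,\qquad m_t=nq+n_x,\qquad p_x=u,\qquad p_t=m.
\]
A self-similar solution $(N,Q)(x/t)$ of the inviscid system has the Lipschitz potentials
\[
u^r=xQ+tN,\qquad m^r=xN+tNQ,
\]
and $p^r=\frac12(xu^r+tm^r)$. For a constant state $V$ we denote the first two by $u_V,m_V$.

\begin{lemma}\label{identity}
Let $L(m,x,t)$ be smooth. Along a solution, $S=u+L$ and $k=-L_m$ satisfy
\begin{equation}\label{R}
S_t+knS_x+(kn)_x=R[L]:=L_t+n(1-L_mL_x-L_{mx})-n^2(L_m^2+L_{mm}).
\end{equation}
\begin{enumerate}
\item[(1).] For $L^{\alpha,\beta}=-m/\alpha+(2\beta-\alpha)x-\beta^2t$ we have $R[L^{\alpha,\beta}]=-(n/\alpha-\beta)^2$.
\item[(2).] Let $L_i=L^{\alpha_i,\beta_i}+c_i$, where $\alpha_1,\alpha_2>0$, $\beta_1\ne\beta_2$ and $c_i\in\R$. There is $\nu>0$, independent of $c_1,c_2$, such that $L=-\nu^{-1}\ln(e^{-\nu L_1}+e^{-\nu L_2})$ satisfies $R[L]\le0$ for all $n\ge0$.
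\end{enumerate}
\end{lemma}

\begin{proof}
Insert $S_t=n+L_m(nq+n_x)+L_t$ and $S_x=q+nL_m+L_x$ into the left side of \eqref{R}. The terms containing $q$ or $n_x$ cancel, and \eqref{R} and (1) follow.

For (2), put $\theta_i=e^{\nu(L-L_i)}$, $z_i=n/\alpha_i-\beta_i$ and $\bar z=\theta_1z_1+\theta_2z_2$. Write $[f]=f_1-f_2$. Then $\theta_1+\theta_2=1$, $\nabla L=\sum\theta_i\nabla L_i$ and $\nabla^2L=-\nu\theta_1\theta_2[\nabla L]\otimes[\nabla L]$. Since $[n/\alpha][\alpha]\le0$,
\begin{align*}
R[L]&=-\theta_1z_1^2-\theta_2z_2^2+(1+\nu)\theta_1\theta_2[n/\alpha]\big([n/\alpha]-2[\beta]+[\alpha]\big)\\
&\le-\bar z^2+\theta_1\theta_2\big(\nu[z]^2-[\beta]^2\big).
\end{align*}
As $[z]^2\le C(1+n^2)\le C(1+\bar z^2)$, this is nonpositive for small $\nu$.
\end{proof}

The left side of \eqref{R} equals $e^{-S}\big((e^S)_t+(kne^S)_x\big)$, so (1) is the identity \eqref{key}. To each state $V$ we attach the functions
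\begin{equation}\label{SV}
\begin{aligned}
S_1^V&=u-u_V+\frac{m-m_V}{b_V}=u+L^{-b_V,-a_V},\\
S_2^V&=u-u_V-\frac{m-m_V}{a_V}=u+L^{a_V,b_V}.
\end{aligned}
\end{equation}
They are exchanged by reflection. We write $S_i^\pm$ when $V=U_\pm$.

\subsection{Global existence and a maximum principle}

Let $d=n_x^2/n$ and $D(t)=\int_\R d\,dx$. A direct computation gives
\begin{equation}\label{entropy}
\eta(U|U_*)_t+d=\Big((nq+n_x)\ln\frac n{n_*}-q_*n\Big)_x+(\ln n_*)'m_t+q_*'u_t.
\end{equation}

\begin{proposition}[Global existence]\label{global}
Under the hypotheses of Theorem \ref{thm1} there is a unique global solution in the class \eqref{class}. It satisfies
\begin{gather}
\int_\R\eta(U|U_*)\,dx+\int_0^tD\,ds\le C(1+t),\label{crude1}\\
|u|+|m|\le C(1+t+|x|),\qquad\|n(\cdot,t)\|_{L^\infty}\le C(1+t+D(t)).\label{crude2}
\end{gather}
\end{proposition}

\begin{proof}
The usual iteration gives a unique local solution, which continues as long as $\|U-U_*\|_1$ stays bounded. The strong maximum principle for $n_t=(n_x+qn)_x$ gives $n>0$.

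Let $K=1+n_-+n_++|q_-|+|q_+|$ and
\[
L=\pm m-K\sqrt{1+x^2}-\tfrac14(1+K)^2t.
\]
Then $R[L]\le0$, and $e^{u+L}$ decays exponentially in $x$, locally uniformly in $t$. Hence $\int e^{u+L}dx$ is nonincreasing for both signs. Jensen's inequality yields $\int_{-1}^1(u+|m|)\,dx\le C(1+t)$. Since $u_t>0$, it follows that
\begin{equation}\label{local}
\int_{-1}^1(|u|+|m|)\,dx\le C(1+t).
\end{equation}
The last two terms of \eqref{entropy} are supported in $[-1,1]$, so integration of \eqref{entropy} gives \eqref{crude1}. Consequently, for every interval $I$,
\begin{equation}\label{intervals}
\int_I|q-q_*|\,dx\le C\sqrt{(1+t)|I|},\qquad\int_I|n-n_*|\,dx\le C\big(1+t+\sqrt{(1+t)|I|}\big).
\end{equation}
Now \eqref{crude2} follows from \eqref{local}, \eqref{intervals} and $\osc_I\sqrt n\le\frac12\sqrt{|I|D}$.

Finally, put $(f,g)=U-U_*$. Testing the equations with $f$, and then with $-f_{xx}$ and $-g_{xx}$, we obtain
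\begin{align*}
\frac d{dt}\|f\|^2+\|f_x\|^2&\le C(1+\|f\|^2)(1+\|g\|^4),\\
\frac d{dt}\|(f_x,g_x)\|^2+\|f_{xx}\|^2&\le C(1+\|f\|_1^2)(1+\|g\|_1^2).
\end{align*}
By \eqref{crude1}, $\|g\|$ is bounded on bounded time intervals. Two applications of Gronwall's inequality show the same for $\|(f,g)\|_1$, so the solution is global.
\end{proof}

\begin{lemma}[Maximum principle]\label{max}
Let $T\ge2$, $0\le t_0<t_1\le T$ and
\[
\Omega=\{t_0\le t\le t_1,\ \ell_1(t)\le x\le\ell_2(t)\},
\]
where $\ell_1\le\ell_2$ are affine, $|\ell_i|\le C_0T^4$, $|\ell_1'|\le C_0$ and $\ell_2'\le0$. Suppose that $S$ and $k$ are continuous, have first derivatives in $L^2(\Omega)$, and satisfy
\[
0\le k\le C_0,\qquad S_x\le|q|+C_0,\qquad S_t+knS_x+(kn)_x\le0\quad\text{in }\Omega.
\]
Let $\partial'\Omega$ be the union of the bottom and the left side of $\Omega$. Then
\[
\max_\Omega S\le\max_{\partial'\Omega}S+C\ln T,
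\]
where $C$ depends only on $C_0$ and on the data \eqref{data}.
\end{lemma}

\begin{proof}
We may assume that $\max_{\partial'\Omega}S=0$. The boundary term on the right side is nonpositive, so
\[
\frac d{dt}\int_{\ell_1}^{\ell_2}e^Sdx\le(kn-\ell_1')e^S\big|_{x=\ell_1}\le C(T+D(t)).
\]
By \eqref{crude1}, $\int_{\ell_1}^{\ell_2}e^Sdx\le CT^4$. By \eqref{intervals}, $S(x,t)\le S(x',t)+C$ whenever both points lie in $\Omega$ and $0\le x-x'\le1/T$. If $x-\ell_1(t)\le1/T$, take $x'=\ell_1(t)$. Otherwise average $e^{S(x',t)}$ over $x'$ to get $e^{S(x,t)}\le CT^5$.
\end{proof}

The lemma applies to $S_2^V$, and to $u+L$ with $L$ as in Lemma \ref{identity}-(2). Its reflected form, in which $\partial'\Omega$ consists of the bottom and the right side, applies to $S_1^V$.

\section{Stability of Riemann solutions}\label{s3}

In this section we prove Theorem \ref{thm1}. Write $U^r=(N,Q)$ and
\[
(\phi,\psi)=(n-N,q-Q),\qquad(\Phi,\Psi,P)=(m-m^r,u-u^r,p-p^r).
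\]
Then $\Phi_x=\Psi_t=\phi$, $\Psi_x=\psi$, $P_x=\Psi$ and $P_t=\Phi$. Since $U_0-U_*\in L^2$, the function $\omega(r)=1+\sup_{|x|\le r}(|\Phi|+|\Psi|)(x,0)$ is $o(\sqrt r)$. For $t\ge1$ set
\[
\Lambda(t)=\sup_{r\ge1}\,\omega(r)\min\big\{(t/r)^{1/100},(t/r)^{1/2}\big\}\ge\omega(t).
\]
Then $t^{-1/100}\Lambda(t)$ is nondecreasing, while $t^{-1/2}\Lambda(t)$ is nonincreasing and tends to zero. In particular,
\begin{equation}\label{Lambda}
\ln t+\int_1^t\frac{\Lambda(s)}s\,ds+\Lambda(2t)\le C\Lambda(t).
\end{equation}
If $U_0-U_*\in L^1$, then $\Lambda(t)\le Ct^{1/100}$. The main step is the following estimate.

\begin{proposition}[Convergence of the potentials]\label{potentials}
Let $M>0$. If $U^r$ contains no vacuum, then for $t\ge1$
\begin{align}
\int_{|x|\le Mt}(|\Phi|+|\Psi|)\,dx&\le Ct\Lambda(t),\label{L1}\\
\sup_{|x|\le Mt}(|\Phi|+|\Psi|)&\le C\sqrt{t\Lambda(t)}.\label{Linf}
\end{align}
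If $U^r$ contains vacuum, then $\sup_{|x|\le Mt}(|\Phi|+|\Psi|)=o(t)$.
\end{proposition}

We write $f\preceq0$ on a set if $f(x,t)\le C\Lambda(1+t+|x|)$ there. To prove such a bound it suffices to show, for every $T\ge2$, that $f\le C\Lambda(T)$ on the part of the set where $t,|x|\le T$. We begin with the information that comes from the end states.

\begin{lemma}\label{outer}
We have $S_2^-\preceq0$ for $x\le0$ and $S_1^+\preceq0$ for $x\ge0$. Moreover, for every sufficiently large $M$,
\begin{equation}\label{far}
P(-Mt,t)\le Ct\Lambda(t),\qquad P(Mt,t)\ge-Ct\Lambda(t),\qquad t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
There is $C_1\ge1$ such that $S_2^-(x,0)\le C_1\Lambda(T)(1+|x|/T)$ for $x\le0$. Put $\mu=C_1\Lambda(T)/T$ and apply Lemma \ref{max} on $[-T^4,0]\times[0,T]$ to
\[
S=u+L^{a_-,b_-+\mu/2}=S_2^-+\mu(x-b_-t)-\mu^2t/4.
\]
On the bottom, $S\le C_1\Lambda(T)$. On the left side, $S\le CT^{5/2}-T^3$ by \eqref{local} and \eqref{intervals}. Hence $S_2^-\le C\Lambda(T)$ on $[-T,0]\times[0,T]$. The bound for $S_1^+$ follows by reflection.

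Next apply Lemma \ref{max} on $[0,T]^2$ to $\min\{S_2^+,S_2^++x-M_0t\}$, with $k=1/a_+$. The second function equals $u+L^{a_+,b_++1/2}-(M_0-b_+-\frac14)t$. For large $M_0$ it satisfies the differential inequality, and by \eqref{crude2} it is bounded above on $x=0$. Thus $S_2^+\preceq0$ for $x\ge M_0t$, where we may assume that $U^r=U_+$. In this region $P_t-a_+P_x=-a_+S_2^+$. Integrating from $t=0$ along lines of speed $-a_+$ gives the second bound in \eqref{far}. The first follows by reflection.
\end{proof}

The two half-lines communicate through the traces
\begin{align*}
A_V(t)&=a_VS_2^V(0,t)=a_Vu(0,t)-m(0,t)-n_Vb_Vt,\\
B_V(t)&=b_VS_1^V(0,t)=b_Vu(0,t)+m(0,t)-n_Va_Vt.
\end{align*}
Because $u(0,t)\ge0$, traces belonging to different states can be compared.

\begin{lemma}\label{compare}
Let $n_V\ge n_W>0$ and $q_V\ge q_W$. Then
\[
B_V\le\frac{2(a_V+b_V)}{a_V}\max\{B_W,A_V,0\}.
\]
If moreover $n_V=n_W$, then $B_V\le B_W$ and $A_W\le A_V$.
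\end{lemma}

\begin{proof}
We have $a_V\ge a_W$. Hence $B_V\le B_W$ whenever $b_V\le b_W$. This is so if $n_V=n_W$, and then $A_W\le A_V$ for the same reason.

Now let $b_V>b_W$, and put $\hat u=(u-u_V)(0,t)$ and $\hat m=(m-m_V)(0,t)$. Since $n_V(q_V+b_W)\ge n_Wa_W$, we have $b_W\hat u+\hat m\le B_W$. With $\kappa=(a_V+b_V)/(a_V+b_W)>1$,
\[
B_V=b_V\hat u+\hat m=\kappa(b_W\hat u+\hat m)+(\kappa-1)(a_V\hat u-\hat m)\le\kappa B_W+(\kappa-1)A_V.\qedhere
\]
\end{proof}

We next show that a shock of any strength reflects upper bounds with a factor less than one.

\begin{lemma}\label{shock}
Let $W=(n_W,\Gamma_+(n_W))$ with $n_W\ge n_+$, and put $h_i(T)=\max_{0\le t\le T}S_i^W(0,t)\ge0$.
\begin{enumerate}
\item[(1).] There is $\theta\in[0,1)$ such that $h_1(T)\le\theta h_2(T)+C\Lambda(T)$ for $T\ge2$.
\item[(2).] If $W=\bar U$ and $A_W\preceq0$, then $\Psi+c|\Phi|\preceq0$ for $x\ge0$.
\end{enumerate}
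\end{lemma}

\begin{proof}
If $W=U_+$, both claims follow from Lemmas \ref{outer} and \ref{max}, with $\theta=0$. Otherwise let $\sigma\in(b_+,b_W)$ be the speed of the shock from $W$ to $U_+$. Put $\delta=q_+-q_W$, $\xi=x-\sigma t$, $\Psi^+=u-u_{U_+}$ and $\Phi^+=m-m_{U_+}$. By \eqref{RH}, $u_{U_+}-u_W=\delta\xi$ and $m_{U_+}-m_W=-\sigma\delta\xi$. Hence
\begin{equation}\label{SW}
S_2^W=\Psi^+-\frac{\Phi^+}{a_W}+\delta\Big(1+\frac\sigma{a_W}\Big)\xi,\qquad
S_1^W=\Psi^++\frac{\Phi^+}{b_W}+\delta\Big(1-\frac\sigma{b_W}\Big)\xi.
\end{equation}
Fix $T$ and set
\[
h=h_2(T),\qquad\xi_0=\frac h{\delta(1+\sigma/a_W)},\qquad\theta=\frac{1-\sigma/b_W}{1+\sigma/a_W}\in(0,1).
\]
By \eqref{crude2}, $0\le\xi_0\le CT$.

Apply Lemma \ref{identity}-(2) to $L^{a_W,b_W}-h$ and $L^{a_+,b_+}$. The resulting function $u+L$ differs from $\min\{S_2^W-h,S_2^+\}$ by at most $\nu^{-1}\ln2$. The first entry of this minimum is nonpositive on $x=0$, and the second is controlled at $t=0$. Lemmas \ref{max} and \ref{outer} therefore give
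\begin{equation}\label{softmin}
\min\{S_2^W-h,S_2^+\}\le C\Lambda(T),\qquad S_1^+\le C\Lambda(T)
\end{equation}
on $[0,\xi_0+(1+\sigma)T]\times[0,T]$.

On the line $\xi=\xi_0$ we have $S_2^W-h=\Psi^+-\Phi^+/a_W$. There \eqref{softmin} implies $\Psi^++\Phi^+/b_W\le C\Lambda(T)$: use the first inequality if $\Phi^+\le0$, and the second, together with $b_W>b_+$, if $\Phi^+>0$. By \eqref{SW},
\begin{equation}\label{reflected}
S_1^W\le\theta h+C\Lambda(T)
\end{equation}
on this line. The same bound holds for $t=0$ and $0\le x\le\xi_0$. By the reflected form of Lemma \ref{max}, it holds for $0\le x\le\xi_0+\sigma t$ and $t\le T$. This proves (1).

In case (2) we have $h\le C\Lambda(T)$. On both sides of the shock, \eqref{RH} gives $S_2^W\ge\Psi-\Phi/a_W$ and $S_2^+\ge\Psi-\Phi/a_+$. Thus \eqref{softmin} proves the claim where $\Phi\le0$. Where $\Phi>0$, use \eqref{reflected} if $\xi\le0$ and $S_1^+\preceq0$ if $\xi\ge0$.
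\end{proof}

Inside a rarefaction wave the coefficient $1/a$ varies. We compensate for this with the second potential.

\begin{lemma}\label{fan}
Assume that $B_{U_-}\preceq0$. Let $V^\circ=(n^\circ,\Gamma_-(n^\circ))$ with $0<n^\circ<n_-$, and put $a^\circ=a_{V^\circ}$. In this lemma $(N,Q)$ is the single $1$-rarefaction wave from $U_-$ to $V^\circ$, and $\phi,\psi,\Phi,\Psi,P$ are defined relative to it.
\begin{enumerate}
\item[(1).] Uniformly for the states $V$ of this wave, $A_V\preceq0$ and $P(-a_Vt,t)\ge-Ct\Lambda(t)$ for $t\ge1$.
\item[(2).] If also $B_W\preceq0$ for a state $W$ with $n_W\le n^\circ$ and $q_W\le\Gamma_-(n^\circ)$, then $\Psi+c|\Phi|\preceq0$ for $x\le0$.
\end{enumerate}
The constants may depend on $n^\circ$ and $W$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The hypothesis and the reflected form of Lemma \ref{max} give $S_1^-\preceq0$ for $x\le0$. For $x\le-a_-t$ we have $P_t+b_-P_x=b_-S_1^-$. Hence $P(-a_-t,t)\le Ct\Lambda(t)$ for $t\ge1$.

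In the sector $\Omega=\{1\le t\le T,\ -a_-t\le x\le-a^\circ t\}$ we have $a(N,Q)=|x|/t$. Put
\[
k=\frac t{|x|},\qquad S=\frac{x\Psi+t\Phi-P}x=\Psi-k\Phi+\frac P{|x|}.
\]
On the left side of $\Omega$, $S=S_2^-+P/|x|$. By Lemma \ref{outer}, $S\le C\Lambda(T)$ on $\partial'\Omega$.

\emph{Step 2.} Since $\Phi_t=n\psi+Q\phi+n_x$, we have
\[
S_t=\phi-k(n\psi+Q\phi+n_x),\qquad S_x=\psi-k\phi+\frac S{|x|},\qquad k_x=\frac k{|x|}.
\]
Using $1-kQ=k^2N$, we obtain
\begin{equation}\label{fanidentity}
S_t+knS_x+(kn)_x=-k^2\phi^2+\frac{kn}{|x|}(1+S).
\end{equation}
Let $\hat S=S-K\rho$, where $K>0$ and $\rho=(a_-t/x)^2\ge1$. Since $\rho_t\ge0$ and $\rho_x=2\rho/|x|$,
\[
\hat S_t+kn\hat S_x+(kn)_x\le\frac{kn}{|x|}(1+\hat S-K\rho),\qquad\hat S_x=\psi-k\phi+\frac{\hat S-K\rho}{|x|}.
\]
As long as $\hat S\le K-1$, Lemma \ref{max} applies with constants independent of $K$. Take $K=C_2\Lambda(T)$ with $C_2$ large. Then $\hat S\le0$ on $\partial'\Omega$, and the lemma gives $\hat S\le C\ln T<K-2$. By continuity in time, this bound holds in all of $\Omega$. Hence $S\le C\Lambda(T)$ in $\Omega$.

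\emph{Step 3.} On the ray $x=-a_Vt$ we now have
\[
\frac d{dt}\frac{P(-a_Vt,t)}t=-\frac{a_VS}t\ge-\frac{C\Lambda(t)}t.
\]
By \eqref{Lambda}, $P\ge-Ct\Lambda(t)$ on the ray. Therefore $S_2^V=S-P/|x|\preceq0$ there. Lemma \ref{max} extends this to
\begin{equation}\label{behind}
S_2^V\preceq0\qquad\text{for }-a_Vt\le x\le0,
\end{equation}
the range $t\le1$ being covered by \eqref{crude2}. This proves (1).

In case (2), Lemma \ref{compare} gives $B_V\preceq0$ uniformly in $V$. Since $n_V\le n_-$ and $q_V\le q_-$, we also have $S_1^V(x,0)\le C\Lambda(1+|x|)$ for $x\le0$. The reflected form of Lemma \ref{max} yields $S_1^V\preceq0$ for $x\le0$. At a given point with $x\le0$, choose $V=(N,Q)(x/t)$. There $S_1^V=\Psi+\Phi/b_V$ and $S_2^V=\Psi-\Phi/a_V$. The latter is controlled by \eqref{behind} or Lemma \ref{outer}, and (2) follows.
\end{proof}

We can now combine the two sides.

\begin{proof}[Proof of Proposition \ref{potentials}]
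By reflection we may assume that $n_-\ge n_+$.

\emph{Step 1.} We show that, in the absence of vacuum,
\begin{equation}\label{upper}
\Psi+c|\Phi|\preceq0\qquad\text{on }\R\times[0,\infty).
\end{equation}
Suppose first that $q_-\le\Gamma_+(n_-)$. Then $\bar n\ge n_\pm$, so both waves are shocks, possibly of zero strength. Lemma \ref{shock}-(1) and its reflection, with $W=\bar U$, give
\[
h_1\le\theta h_2+C\Lambda,\qquad h_2\le\theta'h_1+C\Lambda,\qquad\theta,\theta'<1.
\]
Hence $h_1+h_2\le C\Lambda$. Lemma \ref{shock}-(2) and its reflection give \eqref{upper}.

Suppose now that $q_->\Gamma_+(n_-)$, so that the $1$-wave is a rarefaction wave. To verify the hypothesis of Lemma \ref{fan} we use the auxiliary state $W=(n_-,\Gamma_+(n_-))$. Lemmas \ref{compare} and \ref{outer} give $A_W\le A_{U_-}\preceq0$. Lemmas \ref{shock} and \ref{compare} then give $B_{U_-}\le B_W\preceq0$. By Lemma \ref{fan}, $A_V\preceq0$ for each state $V$ on the rarefaction branch of $\Gamma_-$. There are two cases.

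If $\Gamma_-(n_+)\le q_+$, then $n_+\le\bar n<n_-$. Lemma \ref{shock} with $W=\bar U$ gives $B_{\bar U}\preceq0$, and it gives \eqref{upper} for $x\ge0$. Lemma \ref{fan}-(2) with $V^\circ=W=\bar U$ gives \eqref{upper} for $x\le0$.

If $\Gamma_-(n_+)>q_+$, both waves are rarefaction waves. For $V=(n_+,\Gamma_-(n_+))$, Lemma \ref{compare} gives $A_{U_+}\le A_V\preceq0$. By the reflection of Lemma \ref{fan}, $B_W\preceq0$ for each $W$ on the rarefaction branch of $\Gamma_+$. Thus Lemma \ref{fan}-(2) and its reflection apply to the pair
\begin{equation}\label{pair}
(n^\circ,\Gamma_-(n^\circ)),\qquad(n^\circ,\Gamma_+(n^\circ))
\end{equation}
whenever $n^\circ<n_+$ and $\Gamma_-(n^\circ)\ge\Gamma_+(n^\circ)$. In the absence of vacuum, the choice $n^\circ=\bar n$ gives \eqref{upper}.

\emph{Step 2.} Assume that there is no vacuum and that $M$ is large. By \eqref{far} and $P_x=\Psi$, we have $\int_{|x|\le Mt}\Psi\,dx\ge-Ct\Lambda(t)$. Integrating \eqref{upper} now gives \eqref{L1}. Since $\Phi_x\ge-C$, the bound for $\Phi$ in \eqref{Linf} follows from \eqref{L1} with a larger $M$.

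It remains to bound $\Psi(x_0,t_0)$ from below for $|x_0|\le Mt_0$ and $t_0$ large. Let $Z=\sqrt{t_0\Lambda(t_0)}=o(t_0)$ and $\alpha=1+2\sup|Q|$. Subtracting a constant from $u+L^{\alpha,0}$, we obtain a function
\[
S=\Psi-\Phi/\alpha+S^r,\qquad S^r(x_0,t_0)=0,\quad|S^r_x|\le C,\quad S^r_t=N(1-Q/\alpha)\ge c.
\]
Consider the rectangle $[x_0,x_0+Z]\times[t_0-KZ,t_0]$, where $K\ge1$ is fixed. On its bottom, $S\le(C-cK)Z$ by \eqref{upper}. On its left side, $S\le\Psi(x_0,t_0)+CKZ$ because $\Psi_t\ge-C$. By \eqref{L1}, its top contains a point where $S\ge-CZ$. If $K$ is large, Lemma \ref{max} forces $\Psi(x_0,t_0)\ge-CKZ$. This proves \eqref{Linf}.

\emph{Step 3.} In the vacuum case every small $n^\circ$ is allowed in \eqref{pair}. Lemma \ref{fan} and \eqref{far} give $\int_{-Mt}^{-a^\circ t}|\Phi|\,dx\le Ct\Lambda(t)$ as in Step 2, and similarly on the right. Thus $m(yt,t)/t\to m^r(y,1)$ in $L^1_{\rm loc}(\R\setminus[-q_1,-q_2])$. These functions are nondecreasing in $y$. Their limit is continuous and vanishes on $[-q_1,-q_2]$. Hence the convergence is locally uniform on $\R$, that is, $\Phi=o(t)$ for $|x|\le Mt$.

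By $P_t=\Phi$ and \eqref{crude2}, $P(yt,t)/t^2\to0$ locally uniformly in $y$. The derivatives $\Psi(yt,t)/t$ are bounded in $H^1_{\rm loc}$ by \eqref{crude1} and \eqref{crude2}. So they too tend to zero locally uniformly.
\end{proof}

We return from the potentials to the solution by interpolating with the entropy dissipation.

\begin{lemma}\label{interpolation}
Suppose that there is no vacuum. Let $T$ be large, $Z=\sqrt{T\Lambda(T)}$ and $\mathcal B=[-MT,MT]\times[T,2T]$. Then
\[
\iint_{\mathcal B}\Big((\sqrt n-\sqrt N)^2+\min\{\psi^2,1\}\Big)\le CTZ^{4/3},\qquad\iint_{\mathcal B}\psi^2\le CTZ^{12/7}.
\]
\end{lemma}

\begin{proof}
Let $Z^{2/3}\le\tau\le Z$ and $(x,t)\in\mathcal B$. We use that $N\ge c$, and that $N$ and $Q$ have uniformly bounded variation in each variable.

Put $I=[x-2\tau,x+2\tau]$. Each of the two outer quarters of $I$ contains a point where $|\Phi|\le\tau^{-1}\int_I|\Phi|$. The mean value theorem for $m$ between these points gives $x'\in I$ with
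\[
|n(x',t)-N(x/t)|\le\osc_IN+\tau^{-2}\int_I|\Phi|.
\]
Also $(\osc_I\sqrt n)^2\le\tau\int_Id$. By \eqref{L1} and \eqref{crude1},
\begin{equation}\label{nest}
\iint_{\mathcal B}(\sqrt n-\sqrt N)^2\le CT(Z^2/\tau+\tau^2).
\end{equation}

For $q$ we argue in the time variable. Let $\Delta$ denote the increment over an interval $[t_1,t_2]\ni t$, with $x$ fixed. Since $q_t=n_x$,
\[
\Delta u=\int_{t_1}^{t_2}n,\qquad\Delta m=\int_{t_1}^{t_2}nq+\Delta q,\qquad\big(\osc_{[t_1,t_2]}q\big)^2\le\Delta u\int_{t_1}^{t_2}d.
\]
Hence, if $\Delta u\ge1$,
\begin{equation}\label{quotient}
\Big|q(x,t)-\frac{\Delta m}{\Delta u}\Big|^2\le4\Delta u\int_{t_1}^{t_2}d.
\end{equation}
Put $J=[t-2\tau,t+2\tau]$ and $e(x,t)=\tau^{-2}\int_J(|\Phi|+|\Psi|)$. Choose $t_1,t_2$ in the outer quarters of $J$ with $|\Phi|+|\Psi|\le\tau e$ at both times. Let $\mathcal B'$ be the part of $\mathcal B$ where $e\le\frac12\inf N$. On $\mathcal B'$ we have $c\tau\le\Delta u\le C\tau$, and \eqref{quotient} gives $\psi^2\le C(e+\osc_JQ+\tau\int_Jd)$. Since $\iint_{\mathcal B}e\le CTZ^2/\tau$,
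\begin{equation}\label{qest}
\iint_{\mathcal B'}\psi^2\le CT(Z^2/\tau+\tau^2),\qquad|\mathcal B\setminus\mathcal B'|\le CTZ^2/\tau.
\end{equation}
Taking $\tau=Z^{2/3}$ in \eqref{nest} and \eqref{qest} proves the first estimate.

For the second, take $\tau=Z^{6/7}$. By \eqref{Linf}, $u(x,t+CZ)-u(x,t)\ge Z$. Choose $t_1=t$ and $t_2\le t+CZ$ with $\Delta u=Z^{5/7}$. Then $|\Delta m|\le CZ$ by \eqref{Linf}, so \eqref{quotient} gives
\[
\psi^2(x,t)\le CZ^{4/7}+CZ^{5/7}\int_t^{t+CZ}d(x,s)\,ds.
\]
Integrate this over $\mathcal B\setminus\mathcal B'$ and use \eqref{qest} and \eqref{crude1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence and uniqueness are contained in Proposition \ref{global}.

\emph{Step 1.} Suppose that there is no vacuum. We have $Z^{4/3}=o(T)$ and $\iint_{\mathcal B}(n+q^2)\le CT^2$. Lemma \ref{interpolation} and the Cauchy-Schwarz inequality give $\iint_{\mathcal B}(|\phi|+|\psi|)=o(T^2)$. Changing to the variable $y=x/t$ and summing over dyadic time intervals, we obtain \eqref{conv1}.

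\emph{Step 2.} Suppose in addition that $U_0-U_*\in L^1$, so that $\Lambda(T)\le CT^{1/100}$. Let $0\le\chi\le1$ be a fixed smooth function of $x/T$, equal to $1$ for $|x|\le MT/2$ and supported in $|x|\le MT$. Put
\[
H(t)=\int\chi\,\eta(U|U^r)\,dx=\int\chi\Big(\eta(U|U_*)-\eta(U^r|U_*)-\Phi_x\ln\frac N{n_*}-(Q-q_*)\Psi_x\Big)dx.
\]
For $T\le t\le2T$, the second term on the right is Lipschitz in $t$ with constant $C$. The last two are $O(Z)$, by integration by parts and \eqref{Linf}. For the first term we use \eqref{entropy}. On the support of $\chi_x$, the flux $n_x\ln(n/n_*)$ is the derivative of $n\ln(n/n_\pm)-n+n_\pm$. After another integration by parts it contributes at most $C/T$ per unit time. Hence, for $T\le s\le2T$,
\begin{equation}\label{H}
H(2T)\le H(s)+C(2T-s+Z)+\frac CT\int_s^{2T}\!\!\int_{|x|\le MT}(1+|q|)(1+n)\ln(2+n)\,dx\,dt.
\end{equation}

Write $\phi^2=\phi\Phi_x$ and integrate by parts against a wider cutoff. By \eqref{Linf},
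\[
\int_{|x|\le MT}\phi^2dx\le CZ\Big(1+\int_{|x|\le2MT}|n_x|\,dx\Big)\le CZ\big(1+\sqrt{TD}\big).
\]
Together with \eqref{crude1} and \eqref{crude2}, this bounds the last term of \eqref{H} by
\[
C\Lambda(T)^{1/4}\int_s^{2T}(1+D)^{1/4}\ln(T+D)\,dt\le C\Lambda(T)^{1/4}\sqrt{T(2T-s)}\,\ln T.
\]

By Lemma \ref{interpolation} and \eqref{crude1}, we can choose $s\in[2T-T^{10/11},2T]$ such that
\[
D(s)+\int_{|x|\le MT}\big((\sqrt n-\sqrt N)^2+\psi^2\big)(x,s)\,dx\le CT^{1/11}Z^{12/7}.
\]
At this time $n\le CT$, so $\eta(U|U^r)\le C(\sqrt n-\sqrt N)^2\ln T+\psi^2$. We conclude that
\[
H(2T)\le C\Big(T^{\frac1{11}+\frac67\cdot\frac{101}{100}}+T^{\frac1{400}+\frac{21}{22}}\Big)\ln T\le CT^{24/25}.
\]
As $M$ is arbitrary, this proves \eqref{conv3}, and hence \eqref{conv2} in this case.

\emph{Step 3.} Suppose that $U^r$ contains vacuum. Let $U^0(y)=U_\pm$ for $\pm y>0$, and put $\mathcal H(V)=\int_\R\eta(V|U^0)\,dy$. On $\pm x>0$ the Riemann solution has no shock and satisfies
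\[
\eta(U^r|U_\pm)_t=\big(NQ\ln(N/n_\pm)-q_\pm N\big)_x.
\]
Since $N(0)=0$, we get $\mathcal H(U^r)=n_-q_--n_+q_+$.

Put $V_t(y)=U(yt,t)$ for $|y|\ge1/t$ and $V_t=U^0$ otherwise. By \eqref{crude1}, the functions $U(yt,t)$ are locally equi-integrable, so this modification tends to zero in $L^1$. By Proposition \ref{potentials}, $V_t\rightharpoonup U^r$ weakly in $L^1_{\rm loc}$, and $u,m=o(t)$ for $|x|\le1$. Integration of \eqref{entropy} then gives $\limsup\mathcal H(V_t)\le\mathcal H(U^r)$.

We finish with the standard convexity argument (cf. \cite{Vi}). By weak lower semicontinuity,
\[
\limsup_{t\to\infty}\Big(\tfrac12\mathcal H(V_t)+\tfrac12\mathcal H(U^r)-\mathcal H\big(\tfrac12(V_t+U^r)\big)\Big)\le0.
\]
Since $\eta$ is strictly convex, $V_t\to U^r$ locally in measure, and therefore in $L^1_{\rm loc}$. This proves \eqref{conv2}, which implies \eqref{conv1}.
\end{proof}

\section{Stability of viscous shock waves}\label{s4}

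In this section we prove Theorem \ref{thm2}. The shifts in case (1) exist and are unique because the vectors $(-\sigma_k,1)$ are linearly independent. The function $\vartheta=(\ln w_k)_x$ solves $\vartheta_x=\vartheta(q_\pm-\bar q-\vartheta)$, where the sign is $-$ for $k=1$ and $+$ for $k=2$. Since $\sigma_k^2+q_\pm\sigma_k=\bar n$, it follows that $U_k$ solves \eqref{sys}, with potentials
\[
\tilde u_k=\bar u+\ln w_k,\qquad\tilde m_k=\bar m-\sigma_k\ln w_k.
\]
Here $\bar u-u_{\bar U}$ and $\bar m-m_{\bar U}$ are constants. We choose them so that $u-\tilde u_2$ and $m-\tilde m_2$ vanish as $x\to+\infty$ at $t=0$. In case (1), $u-\tilde u_1$ and $m-\tilde m_1$ then vanish as $x\to-\infty$, by the choice of the shifts. From now on
\begin{gather*}
(N,Q)=U_1+U_2-\bar U,\qquad(\phi,\psi)=(n-N,q-Q),\\
\Phi=m-\tilde m_1-\tilde m_2+\bar m,\qquad\Psi=u-\tilde u_1-\tilde u_2+\bar u.
\end{gather*}
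These functions satisfy
\begin{equation}\label{perturbation}
\Phi_t=\phi_x+n\psi+Q\phi+r,\qquad\Psi_t=\Phi_x=\phi,\qquad\Psi_x=\psi,
\end{equation}
where $r=(N_1-\bar n)(Q_2-\bar q)+(N_2-\bar n)(Q_1-\bar q)$ and $|r|+|r_x|\le Ce^{-c(t+|x|)}$.

\begin{proposition}[Uniform estimate]\label{uniform}
Under the hypotheses of Theorem \ref{thm2},
\begin{equation}\label{uniformest}
\sup_{t\ge0}\big(\|e^{\Psi/2}-1\|+\|e^{\Psi/2}\Phi\|\big)<\infty,\qquad\lim_{t\to\infty}\int_t^{t+1}\!\!\int_\R e^\Psi\phi^2\,dx\,ds=0.
\end{equation}
\end{proposition}

To prove this we construct a Lyapunov functional for one traveling wave. Until the end of the proof of Lemma \ref{coercive} we fix $k$ and drop it. Thus $N=N_k$, $\Phi=m-\tilde m$, $\Psi=u-\tilde u$ and $\xi=x-\sigma t-x_k$. Note that $\sigma w_x>0$ for both families.

Regard $m$ as an independent variable, and define $y=y(m,t)$ by $\tilde m(y,t)=m$. Let
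\[
I(s)=\sum_{j\ge0}\frac{s^j}{(j!)^2},\qquad s=(x-z)(\tilde m(z,t)-m).
\]
Then $sI''+I'=I$, and $s\ge0$ for $z$ between $x$ and $y$. Suppressing $t$, define
\begin{align}
\gamma(m,x,t)&=1+\int_x^ye^{\bar q(z-x)}(m-\tilde m(z))I'(s)\,dz,\label{gamma}\\
\mathcal J[f]&=e^{\bar q(y-x)}\frac{f(y)}{N(y)}+\int_x^ye^{\bar q(z-x)}(z-x)I'(s)f(z)\,dz.\label{J}
\end{align}
Whatever the order of $x$ and $y$, $\mathcal J[f]$ is the integral of $f$ against a positive measure on the interval between them.

\begin{lemma}\label{lyapunov}
Along the solution put
\[
\mathcal G=w(e^\Psi\gamma-1-\Psi),\qquad\mathcal F=w(ne^\Psi\gamma_m-\Phi),\qquad\Theta=\Psi+\Phi/\sigma.
\]
Let $\mathcal R=\mathcal J[(n-N)^2]$, where the number $n=n(x,t)$ is held fixed in \eqref{J}. Then
\begin{equation}\label{exact}
\mathcal G_t-\mathcal F_x=-we^\Psi\mathcal R-\sigma w_x(e^\Theta-1-\Theta).
\end{equation}
\end{lemma}

\begin{proof}
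In the variables $(m,x)$ let $\mathcal D=\partial_x+\bar q$ and $\mathcal L=\partial_m\mathcal D+1$. Set
\begin{equation}\label{I}
\mathcal I[f]=\int_x^ye^{\bar q(z-x)}I(s)f(z)\,dz.
\end{equation}
Differentiation gives $\mathcal L\mathcal I[f]=0$, $\partial_m\mathcal I[f]=\mathcal J[f]$ and $\mathcal D\mathcal I[1]=-\gamma$. Hence
\[
\gamma_m=\mathcal I[1],\qquad\gamma_{mm}=\mathcal J[1],\qquad\mathcal L\gamma=0.
\]
Moreover $\mathcal J[f]$ solves the Cauchy problem
\begin{equation}\label{cauchy}
\mathcal LX=0,\qquad X=f/N\ \text{ and }\ \mathcal DX=0\ \text{ on the curve }m=\tilde m(x,t).
\end{equation}
This curve has positive slope and is therefore noncharacteristic. So the solution of \eqref{cauchy} is unique, and \eqref{J} is Riemann's formula for it \cite[Chapter V]{CH}.

Since $we^\Psi=e^{u-\bar u}$, the cancellation of Lemma \ref{identity} and the equation $\mathcal L\gamma=0$ give
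\[
(we^\Psi\gamma)_t-(wne^\Psi\gamma_m)_x=we^\Psi\big(\gamma_t+(2n-\bar n)\gamma+2n\bar q\gamma_m-n^2\gamma_{mm}\big).
\]
Also $(w(1+\Psi))_t-(w\Phi)_x=-\sigma w_x(1+\Theta)$. Put $Y=\sigma w_xe^{(m-\bar m)/\sigma}$, so that $we^\Psi Y=\sigma w_xe^\Theta$. Then \eqref{exact} holds with $\mathcal R$ replaced by
\[
X=-\gamma_t+(\bar n-2n)\gamma-2n\bar q\gamma_m+n^2\gamma_{mm}-Y.
\]

It remains to show that, for each fixed number $n$, $X$ solves \eqref{cauchy} with $f=(n-N)^2$. We have $Y_m=Y/\sigma$ and $\mathcal DY=(q_\pm-\bar n/\sigma)Y=-\sigma Y$, so $\mathcal LY=0$. As $\mathcal L$ has constant coefficients, $\mathcal LX=0$.

On the curve, $\gamma=1$ and $\gamma_m=\gamma_x=\gamma_t=0$. Differentiating these relations along the curve and using $\mathcal L\gamma=0$, we find
\[
\gamma_{mx}=-1,\qquad\gamma_{mm}=1/N,\qquad\gamma_{xt}=\tilde m_t.
\]
There we also have $Y=\bar n-N$ and $\tilde m_t=\bar n\bar q+\sigma Y$. Since $\mathcal D\gamma_m=-\gamma$ and $\mathcal D\gamma_{mm}=-\gamma_m$, we obtain on the curve
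\[
X=\frac{(n-N)^2}N,\qquad\mathcal DX=-\tilde m_t+(\bar n-2n)\bar q+2n\bar q+\sigma Y=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{coercive}
We have $\mathcal G\ge(e^{\Psi/2}-1)^2+ce^\Psi\Phi^2$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{control}
(n-N(x,t))^2\le C_\varepsilon\mathcal R+\varepsilon(\Phi^2+e^{-|\xi|}).
\end{equation}
\end{lemma}

\begin{proof}
Since $I'\ge1$ on $[0,\infty)$, we have $\gamma_{mm}=\mathcal J[1]\ge c$. Indeed, use the first term of \eqref{J} if $|x-y|\le1$, and the integral over $|z-x|\le1$ otherwise. Hence $\gamma\ge1+c\Phi^2$. The first claim follows from $e^\Psi-1-\Psi\ge(e^{\Psi/2}-1)^2$.

Let $\varpi=|N(x)-N(y)|$. As $N$ is monotone and $\mathcal J[1]\ge c$,
\[
(n-N(x))^2\le C\mathcal R+2\varpi^2.
\]
Both $\varpi$ and $\min_{n\in\R}\mathcal R$ are continuous functions of $(\xi,\Phi)$. The second is positive when $\Phi\ne0$, because $N$ is strictly monotone.

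Now $\varpi\le C$, $|x-y|\le C|\Phi|$, and $N_x\to0$ as $|\xi|\to\infty$. Thus $2\varpi^2\le\varepsilon\Phi^2$ outside a compact set of $(\xi,\Phi)$. Inside that set, $2\varpi^2\le\varepsilon e^{-|\xi|}$ when $|\Phi|$ is small. On the remaining compact set $\mathcal R\ge c_\varepsilon>0$. This proves \eqref{control}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
We restore the index $k$ and define
\[
E(t)=\int_{-\infty}^0\mathcal G_1\,dx+\int_0^\infty\mathcal G_2\,dx\quad\text{in case (1)},\qquad E(t)=\int_\R\mathcal G_2\,dx\quad\text{in case (2)}.
\]
All norms and integrals carrying the index $k$ are taken over the corresponding interval.

\emph{Step 1.} We first justify the integration of \eqref{exact}. By the hypotheses and Hardy's inequality, $\sqrt{w_k}(\Phi_k,\Psi_k)\in L^2$ at $t=0$. The equations
\[
\Phi_{kt}=\Phi_{kxx}+Q_k\Phi_{kx}+n\Psi_{kx},\qquad\Psi_{kt}=\Phi_{kx}
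\]
and \eqref{class} show that $(\Phi_k,\Psi_k)\in C([0,T];H^2)$ for every $T$. Test them with $\min\{w_k,K\}(\Phi_k,\Psi_k)$, and integrate the term $n\Psi_{kx}$ by parts. Since $n_x\in L^2(0,T;L^\infty)$, Gronwall's inequality gives bounds independent of $K$. Hence
\[
\sqrt{w_k}(\Phi_k,\Psi_k)\in L^\infty(0,T;L^2),\qquad\sqrt{w_k}\,\Phi_{kx}\in L^2(0,T;L^2).
\]
For bounded $\Phi_k$ we have $\partial_m\gamma_k=\Phi_k/N_k+O(\Phi_k^2)$. So on $[0,T]$,
\[
\mathcal G_k+|\mathcal F_k|\le C_Tw_k(\Phi_k^2+\Psi_k^2+\Phi_{kx}^2).
\]
Thus $E$ is finite and there is no flux at infinity.

\emph{Step 2.} In case (1) there is a flux $(\mathcal F_1-\mathcal F_2)(0,t)$ at the origin. By \eqref{Linf}, $|u-\bar u|+|m-\bar m|\le Ct^{3/4}$ at $x=0$ for $t\ge1$. Formula \eqref{I} for $\partial_m\gamma_k$ then involves only points with $|z|\le Ct^{3/4}$. At such points $|w_k-1|+|\tilde m_k-\bar m|\le Ce^{-ct}$. The integrand in \eqref{I} and its derivative with respect to $\tilde m$ are bounded there by $e^{Ct^{3/4}}$. Comparing the formulas for $k=1$ and $k=2$, we get
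\[
|\mathcal F_1-\mathcal F_2|(0,t)\le C(1+n(0,t))e^{-ct+Ct^{3/4}}.
\]
This is integrable in time, since $\int_0^tn(0,s)\,ds=u(0,t)\le C(1+t)$. In both cases \eqref{exact} therefore yields
\begin{equation}\label{Ebound}
\sup_{t\ge0}E(t)+\sum_k\int_0^\infty\!\!\int e^{\Psi_k}\mathcal R_k\,dx\,dt<\infty.
\end{equation}

\emph{Step 3.} By Lemma \ref{coercive}, the $L^2$ norms of $e^{\Psi_k/2}-1$ and $e^{\Psi_k/2}\Phi_k$ are bounded in time. Multiply \eqref{control} by $e^{\Psi_k}$, integrate, and use \eqref{Ebound}. For every $\varepsilon>0$ we obtain
\[
\limsup_{t\to\infty}\int_t^{t+1}\!\!\int e^{\Psi_k}(n-N_k)^2\,dx\,ds\le C\varepsilon.
\]
On the $k$-th interval, $(\Phi,\Psi,\phi)$ differs from $(\Phi_k,\Psi_k,n-N_k)$ by $O(e^{-c(t+|x|)})$. Hence \eqref{uniformest} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We consider only large $t$, for which $N\ge c$. Call a function $f(t)\ge0$ \emph{negligible} if $\int_t^{t+1}f\to0$ as $t\to\infty$.

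\emph{Step 1.} We show that $\Xi(t)=\int e^\Psi\psi^2dx$ is negligible. Let
\[
\mathcal E(t)=\int\Big(\frac12e^\Psi\psi^2+(e^\Psi-1)\phi\Big)dx=\frac12\Xi-\int e^\Psi\psi\Phi\,dx.
\]
By \eqref{uniformest}, $|\mathcal E-\Xi/2|\le C\sqrt\Xi$. Hence $\mathcal E\ge-C$ and $\Xi\ge c\min\{\mathcal E^2,1\}$. By \eqref{perturbation},
\begin{equation}\label{damping}
\mathcal E'=\int e^\Psi\Big(\phi^2-Q\phi\psi-r\psi-\frac{n+N}2\psi^2\Big)dx\le-c\,\Xi+f,
\end{equation}
where $f=C\int e^\Psi(\phi^2+r^2)\,dx$ is negligible by \eqref{uniformest}.

Fix $\varepsilon\in(0,1)$. If $s$ is large and $|\mathcal E|\ge\varepsilon$ on $[s,t]$, then \eqref{damping} gives
\[
\mathcal E(t)\le\mathcal E(s)+\varepsilon-c\varepsilon^2(t-s).
\]
Since $\mathcal E\ge-C$, every interval on which $|\mathcal E|>\varepsilon$ is finite. On each sufficiently late maximal interval of this kind, comparison with its two endpoints gives $|\mathcal E|\le2\varepsilon$. Thus $\mathcal E\to0$, and \eqref{damping} shows that $\Xi$ is negligible.

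\emph{Step 2.} We can now choose $s=s(t)\in[t-1,t]$ such that $\int e^\Psi(\phi^2+\psi^2)(x,s)\,dx\to0$. At these times
\[
\|e^{\Psi/2}-1\|_{L^\infty}^2\le\|e^{\Psi/2}-1\|\sqrt\Xi\to0.
\]
So $X=\|\phi\|^2+\|\psi\|^2$ satisfies $X(s(t))\to0$. The $L^2$ estimate for the $x$-derivative of \eqref{perturbation} reads
\[
X'+\|\phi_x\|^2\le C(X+X^3+\|r\|^2).
\]
Applying it on $[s(t),t+1]$, we find that $X(t)\to0$ and that $\|\phi_x\|^2$ is negligible.

\emph{Step 3.} As in \cite{CKV}, we use the damped quantity $\zeta=\psi_x-\phi$. It satisfies
\[
\zeta_t+N\zeta=-\phi\zeta-n\phi-n_x\psi-(Q\phi+r)_x.
\]
Let $g=\|\phi\|_1+\|\psi\|+\|r_x\|$, which is negligible. Since $\|\psi\|_{L^\infty}\le C(1+\|\zeta\|)$,
\[
\frac d{dt}\|\zeta\|\le(Cg-c)\|\zeta\|+Cg.
\]
By Gronwall's inequality $\|\zeta\|\to0$, and so $\|\psi\|_1\to0$. Finally,
\[
\frac d{dt}\|\phi_x\|^2\le\|(n\psi+Q\phi+r)_x\|^2\le C\big(\|\phi\|_1^2+\|\psi\|_1^2+\|r_x\|^2\big).
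\]
Both $\|\phi_x\|^2$ and the right side are negligible. Therefore $\|\phi_x\|\to0$, which completes the proof of \eqref{conv4}.
\end{proof}

\end{document}
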